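# A short proof of well-posedness for the microscopic FENE model with the sharp boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Liu and Shin on the FENE Fokker–Planck equation with $b>2$ and boundary condition $f=o(\operatorname{dist}(\cdot,\partial B))$. One divergence identity replaces the weighted embedding, density and trace theorems. Existence then follows from the Riesz representation theorem, and uniqueness from an $L^1$ cutoff argument. The statement needs one correction: for uniqueness, the boundary limit cannot be understood merely at almost every time. We prove that this reading makes uniqueness false, and that convergence in the mean over time suffices.

## 1. Introduction

### The theorem

Fix $n\ge1$, $b>2$, $T>0$ and a bounded measurable $n\times n$ matrix function $\kappa(t)$. Put $R=\sqrt b$, $B_r=\{m\in\mathbb R^n:|m|<r\}$, $B=B_R$, and
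$$
d=R-|m|,\qquad \rho=b-|m|^2,\qquad M=\rho^{b/2},\qquad v=\kappa m-\frac{bm}{2\rho}.
$$
Note that $Rd\le\rho\le2Rd$. The microscopic FENE equation is
$$
\partial_tf=\nabla\cdot\big(\tfrac12\nabla f-vf\big)\quad\text{in }(0,T)\times B. \tag{1}
$$

Let $H=L^2(B,dm/M)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $V=\{f\in H:\nabla f\in H\}$. These are the Hilbert spaces $L^2_{-b/2}$ and $H^1_{-b/2}$ of [7]. We identify $H$ with its dual, so that $V\subset H\subset V^*$. Constants $C$ depend only on $n$, $b$, $T$ and $\|\kappa\|_\infty$.

Call $f$ a *local solution* if $f\in L^2(0,T;H^1(B_r))$ and $\partial_tf\in L^2(0,T;H^{-1}(B_r))$ for every $r<R$, and if, for almost every $t$,
$$
\langle\partial_tf,\phi\rangle=-\int_B\big(\tfrac12\nabla f-vf\big)\cdot\nabla\phi\qquad\text{for all }\phi\in C_c^1(B). \tag{2}
$$
Such an $f$ is continuous in time with values in $L^2_{\rm loc}(B)$, so $f(0)$ is defined. With $f(0)=f_0$, these are conditions (1)–(3) of [7, Definition 1].

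The boundary condition $f/d=0$ on $\partial B$ can be imposed at almost every time, or in the mean over time:
$$
\lim_{r\to R}\|f(t)/d\|_{L^2(\partial B_r)}=0\quad\text{for almost every }t, \tag{B1}
$$
$$
\lim_{r\to R}\int_0^T\|f(t)/d\|_{L^1(\partial B_r)}\,dt=0. \tag{B2}
$$

**Theorem** (cf. [7, Theorem 2]).

*(i) For every $f_0\in H$ there is exactly one local solution with $f(0)=f_0$ that satisfies (B2). It also satisfies (B1), belongs to $C([0,T];H)$, and obeys*
$$
\max_{[0,T]}\|f(t)\|+\|f\|_{L^2(0,T;V)}+\|\partial_tf\|_{L^2(0,T;V^*)}\le C\|f_0\|. \tag{3}
$$

*(ii) For every $f_0\in L^2_{\rm loc}(B)$ there is at most one local solution with $f(0)=f_0$ that satisfies (B2). More generally, two local solutions with the same initial value coincide if their difference satisfies (B2).*

Liu and Shin assume in addition that $\kappa$ is continuous and trace-free. We need neither assumption.

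### The correction

Definition 1 of [7] asks only for (B1). Read literally, with no control in time, it makes both uniqueness assertions of [7, Theorem 2] false.

**Proposition.** *For all $n,b,T,\kappa$ as above, there is a local solution $F\ge0$ satisfying (B1), with $F(0)=0$ and $\int_BF(t)=1$ for almost every $t$.*

The argument of [7] proves uniqueness within a weighted energy class contained in $L^2(0,T;V)$. At the start of Section 5 of [7] it is asserted, without proof, that every solution in the sense of Definition 1 lies in that class. This is the step that fails.

By Lemma 1 below, every function in $L^2(0,T;V)$ satisfies (B2). So does every function for which the limit in (B1) holds uniformly in time, or in $L^2(0,T)$, or under an integrable majorant. Thus the Theorem contains the existence statement and the estimate of [7] exactly as stated, together with all the uniqueness proved there. For a local solution with $f_0\in H$, condition (B2) is in fact equivalent to the conclusion (3).

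### Previous proofs

The proof in [7] substitutes $w=f/\rho$ and passes to a second scale of weighted spaces, where it quotes embedding and trace theorems of Nečas and Kufner (see [4]). It solves an auxiliary inhomogeneous problem by Galerkin's method, recovers a singular zeroth-order term by a contraction on short time intervals, iterates in time, and transforms back. The sequel [8] treats all $b>0$ and nonzero boundary data. For the linear equation it removes the contraction, but keeps the substitution, the quoted weighted inequalities and the Galerkin scheme.

Masmoudi [10] and Knezevic and Süli [3] proved existence and uniqueness in the energy space defined by the Maxwellian $M$. We use this well-known formulation in Section 3. The shortest previous route to (3) and (B1) that I know combines their result with two further ingredients:

- the identification of the Maxwellian space with $V$, which [7, §2.3] derives from two weighted Hardy inequalities and a density theorem;
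- a weighted trace theorem, applied to $f/\rho$.

Chupin [1] proves a Hardy inequality for the Maxwellian space on general domains, using boundary coordinates and the one-dimensional inequality.

The uniqueness proofs in [3, 7, 8, 10] all take place inside an energy space. The recent preprint [13] likewise treats no-flux solutions in a weighted class. Manita and Shaposhnikov [9] use Lyapunov functions to obtain uniqueness for general Fokker–Planck equations on domains, but among nonnegative solutions with controlled mass.

### What is new

1. The single identity (4), with its boundary term retained, gives both Hardy inequalities, the identification of the spaces, and the boundary condition with a rate. No theorem on weighted spaces is quoted. There is no transformed equation, approximation scheme or fixed point.
2. Uniqueness is deduced directly from the boundary condition, for signed solutions not assumed to lie in any weighted space.
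3. The Proposition shows that the literal statement must be corrected. To my knowledge this has not been observed before.

The underlying techniques are classical. They are the proof of Hardy inequalities by the divergence theorem, J.-L. Lions's representation argument [5], and Kato's inequality [2]. We carry out each of them in full.

Beyond basic Hilbert and Sobolev space facts, the proof of the Theorem quotes only the product rule in time ([6, Chapter 1], [12, Chapter III, Lemma 1.2]):

> **(P)** Let $V\subset H\subset V^*$ be Hilbert spaces, with $V$ continuously and densely embedded in $H$. If $u,w\in L^2(0,T;V)$ and $u',w'\in L^2(0,T;V^*)$, then $u,w\in C([0,T];H)$, and $(u,w)$ is absolutely continuous with derivative $\langle u',w\rangle+\langle w',u\rangle$.

Sections 2–4 contain the whole proof of the Theorem. Section 5 gives a corollary, and Section 6 proves the Proposition.

## 2. One identity

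Write
$$
Df=M\nabla(f/M)=\nabla f+bm\,f/\rho .
$$

**Lemma 1.** *Let $f\in H\cap H^1_{\rm loc}(B)$.*

*(a) If $Df\in H$, then for $R/2\le r<R$,*
$$
\|f/\rho\|^2+(R-r)^{1-b/2}\,\|f/d\|^2_{L^2(\partial B_r)}\le C\big(\|f\|^2+\|Df\|^2\big).
$$

*(b) If $\nabla f\in H$, then $\|f/\rho\|\le(2/R)\|\nabla f\|$.*

*Proof.* For $\delta\ge0$ put $\sigma=\rho+\delta$ and $w=f/\sigma$. The divergence theorem on $B_r$, applied to the $W^{1,1}$ field $mf^2\sigma^{-1-b/2}$, gives
$$
r\int_{\partial B_r}w^2\sigma^{1-b/2}=\int_{B_r}\Big[2w\,m\cdot\nabla f+\big(n\sigma+(b+2)|m|^2\big)w^2\Big]\sigma^{-b/2}. \tag{4}
$$

(a) Take $\delta=0$, and substitute $\nabla f=Df-bmw$ and $|m|^2=b-\rho$. The bracket becomes $wh-cw^2$, where
$$
h=2m\cdot Df+(n+b-2)f,\qquad c=b(b-2)>0.
$$
Since $wh\le\frac c2w^2+\frac1{2c}h^2$, we obtain
$$
r\int_{\partial B_r}w^2\rho^{1-b/2}+\frac c2\int_{B_r}\frac{w^2}{M}\le\frac{\|h\|^2}{2c}\qquad(0<r<R).
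$$
Both terms on the left are nonnegative. The first gives the bound on spheres, because $\rho$ and $d$ are comparable. The second gives the bound on $\|f/\rho\|$ as $r\to R$.

(b) Take $\delta>0$. We have $f\in H$ and $\int_0^R(b-r^2)^{-b/2}dr=\infty$, so $\int_{\partial B_r}f^2\to0$ along some sequence $r\to R$. Along this sequence the left side of (4) tends to zero. Put $I^2=\int_Bw^2\sigma^{-b/2}$, which is finite. Since $n\sigma+(b+2)|m|^2\ge\rho+|m|^2=b$, Cauchy–Schwarz gives $bI^2\le2RI\|\nabla f\|$. Hence $I\le(2/R)\|\nabla f\|$. Let $\delta\to0$ by monotone convergence. ∎

Since $|Df-\nabla f|\le bR|f|/\rho$, the lemma shows that $V=\{f\in H\cap H^1_{\rm loc}:Df\in H\}$, with equivalent norms. From now on we use the norm
$$
\|f\|_V^2=\|f\|^2+\|Df\|^2 .
$$
Part (a) also gives
$$
\|f/d\|_{L^2(\partial B_r)}\le C(R-r)^{(b-2)/4}\|f\|_V\qquad(R/2\le r<R). \tag{5}
$$
Thus **every $f\in L^2(0,T;V)$ satisfies both (B1) and (B2).**

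## 3. Existence and the estimate

On $V\times V$ define
$$
A_t(f,\psi)=\big(\tfrac12Df-\kappa(t)mf,\;D\psi\big).
$$
Put $K=R\|\kappa\|_\infty$ and $\lambda=K^2+\frac14$. Since $K\|f\|\|Df\|\le\frac14\|Df\|^2+K^2\|f\|^2$, we have
$$
|A_t(f,\psi)|\le C\|f\|_V\|\psi\|_V,\qquad A_t(f,f)+\lambda\|f\|^2\ge\tfrac14\|f\|_V^2. \tag{6}
$$

Let $X=L^2(0,T;V)$. For $\psi\in C^1([0,T];V)$ with $\psi(T)=0$, the Riesz theorem defines $S\psi\in X$, linear in $\psi$, by
$$
(u,S\psi)_X=\int_0^T\big[-(u,\psi')+A_t(u,\psi)+\lambda(u,\psi)\big]dt\qquad\text{for all }u\in X.
$$
Taking $u=\psi$ and using (6), we get
$$
\tfrac12\|\psi(0)\|^2+\tfrac14\|\psi\|_X^2\le(\psi,S\psi)_X\le\tfrac14\|\psi\|_X^2+\|S\psi\|_X^2 .
$$
Hence $S\psi\mapsto(f_0,\psi(0))$ is a well-defined linear functional on the range of $S$, of norm at most $\sqrt2\|f_0\|$. The Riesz theorem on the closure of that range gives $u\in X$ with
$$
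\|u\|_X\le\sqrt2\|f_0\|,\qquad (u,S\psi)_X=(f_0,\psi(0))\quad\text{for all such }\psi .
$$

Taking $\psi$ compactly supported in $(0,T)$ shows that $u'=-A_t(u,\cdot)-\lambda u\in L^2(0,T;V^*)$. By (P), $u\in C([0,T];H)$ and $(u,S\psi)_X=(u(0),\psi(0))$ for every admissible $\psi$. So $u(0)=f_0$. Therefore $f=e^{\lambda t}u$ satisfies
$$
f'=-A_t(f,\cdot)\ \text{ in }V^*\text{ for almost every }t,\qquad f(0)=f_0. \tag{7}
$$

The bound on $u$ controls the second term of (3). Then (6) and (7) control the third. The first is controlled by (P), which gives
$$
\|f(t)\|^2\le\|f_0\|^2+2\|f'\|_{L^2(0,T;V^*)}\|f\|_X .
$$

Finally, the map $\phi\mapsto M\phi$ is bounded from $H^1_0(B_r)$ to $V$, and
$$
(f,M\phi)=\int_Bf\phi,\qquad A_t(f,M\phi)=\int_B\big(\tfrac12\nabla f-vf\big)\cdot\nabla\phi .
$$
So (7) makes $f$ a local solution. It satisfies (B1) and (B2) by (5).

## 4. Uniqueness

**Lemma 2.** *Let $g$ be a local solution with $g(0)\le0$. If $g_+=\max(g,0)$ satisfies (B2), then $g\le0$.*

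*Proof.* Fix $0\le\phi\in C_c^\infty(B)$. For $\eta>0$ let $\beta(s)=\frac12\big(s+\sqrt{s^2+\eta^2}\big)$. We use the chain rule
$$
\Big[\int_B\beta(g)\phi\Big]_0^t=\int_0^t\langle\partial_tg,\beta'(g)\phi\rangle .
$$
To justify it, mollify $g$ in $m$ on a ball $B_r\supset\operatorname{supp}\phi$. For the mollifications it is the ordinary chain rule. They converge in $L^2(0,T;H^1(B_r))$, and in $L^2(B_r)$ at each time. Their time derivatives converge in $L^2(0,T;H^{-1}(B_r))$. Since $\beta'$ and $\beta''$ are bounded, the identity passes to the limit.

By density, (2) holds for the test function $\beta'(g)\phi$. Integrating by parts once, we find
$$
\Big[\int_B\beta(g)\phi\Big]_0^t=\int_0^t\!\!\int_B\Big[\beta''(g)\phi\,\big(g\,v\cdot\nabla g-\tfrac12|\nabla g|^2\big)+\tfrac12\beta(g)\Delta\phi+g\beta'(g)\,v\cdot\nabla\phi\Big].
$$
The first term in the integrand is at most $\frac12g^2\beta''(g)|v|^2\phi\le\frac\eta4|v|^2\phi$, and $v$ is bounded on $\operatorname{supp}\phi$. As $\eta\to0$, both $\beta(s)$ and $s\beta'(s)$ tend uniformly to $s_+$. Since $g_+(0)=0$, we obtain
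$$
\int_Bg_+(t)\,\phi\le\int_0^t\!\!\int_Bg_+\big(\tfrac12\Delta\phi+v\cdot\nabla\phi\big). \tag{8}
$$

Take $\phi=\chi(d/\varepsilon)$ with $\varepsilon<R/4$, where $\chi\ge0$ is smooth, equals $0$ on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. The derivatives of $\phi$ vanish outside the shell $\varepsilon<d<2\varepsilon$. On that shell $|v|\le C/\varepsilon$, so
$$
\big|\tfrac12\Delta\phi+v\cdot\nabla\phi\big|\le\frac{C}{\varepsilon^{2}}\le\frac{2C}{\varepsilon d}.
$$
Thus (8) gives
$$
\int_Bg_+(t)\,\chi(d/\varepsilon)\le\frac C\varepsilon\int_{R-2\varepsilon}^{R-\varepsilon}\Big(\int_0^T\|g_+(s)/d\|_{L^1(\partial B_r)}\,ds\Big)dr .
$$
By (B2) the right side tends to zero with $\varepsilon$. Fatou's lemma gives $g_+(t)=0$. ∎

Applying Lemma 2 to $f_1-f_2$ and to $f_2-f_1$ proves (ii), and with it the uniqueness in (i). **This completes the proof of the Theorem.**

## 5. Probability densities

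The same lemmas give conservation of mass and positivity (cf. [7, Proposition 3]). They also show that, among probability densities, uniqueness needs no boundary condition at all, in agreement with [9].

**Corollary.** *The solution $f$ in (i) satisfies $\int_Bf(t)=\int_Bf_0$ for all $t$. If $f_0\ge0$, then $f\ge0$, and $f$ is the only nonnegative local solution with initial value $f_0$ whose mass never exceeds $\int_Bf_0$.*

*Proof.* We have $M\in H$ and $DM=0$, so $M\in V$. Testing (7) with $M$ shows that $(f,M)=\int_Bf$ is constant. If $f_0\ge0$, Lemma 2 applied to $-f$ gives $f\ge0$.

Let $g\ge0$ be a local solution with $g(0)=f_0$. Then $(f-g)_+\le f$, so $(f-g)_+$ satisfies (B2), and Lemma 2 gives $f\le g$. The bound on the mass of $g$ forces $g=f$. ∎

## 6. Condition (B1) alone does not give uniqueness

The mechanism is visible in the half-line model of (1) near the boundary,
$$
\partial_tF=\tfrac12\partial_x\Big(\partial_xF-\frac b{2x}F\Big),\qquad x>0.
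$$
It has the solution $F=x^{b/2}t^{-(b+2)/4}e^{-x^2/2t}$. This function is $o(x)$ at every positive time and tends to zero locally uniformly as $t\to0$. All its mass enters through the boundary at the single instant $t=0$, which (B1) cannot detect. We construct such a solution of (1), using interpolation in the manner of Nash [11].

*Proof of the Proposition.* For $k>4/R$, let $f_k$ be the solution given by the Theorem whose initial value is the uniform probability density on $\{1/k<d<2/k\}$. By the Corollary, $f_k(t)$ is a probability density for every $t$. We write $f=f_k$ and prove two bounds independent of $k$.

Let $N=n+2$ and $p=2+2/n$, and let $\zeta$ be either $1$ or $\rho$. Hölder's inequality, the identity $\int_Bf=1$, and the Sobolev embedding $H^1(B)\subset L^p(B)$ give
$$
\int_B\zeta^{2N-2}f^2=\int_B(\zeta^Nf)^{2-2/N}f^{2/N}\le\|\zeta^Nf\|_{L^p(B)}^{2-2/N}\le C\|\zeta^Nf\|_{H^1(B)}^{2-2/N}. \tag{9}
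$$

*Step 1: a bound up to the boundary, for positive times.* Put $\gamma=N(b+4)/4$. By Hölder's inequality, Lemma 1, and (9) with $\zeta=1$,
$$
\|f\|^2\le\|f/\rho\|^{2b/(b+4)}\Big(\int_Bf^2\Big)^{4/(b+4)}\le C\big(\|f\|_V^2\big)^{1-1/\gamma}.
$$
By (6), (7) and (P), we have $\frac d{dt}\|f\|^2+\frac12\|f\|_V^2\le2\lambda\|f\|^2$. Hence
$$
\frac d{dt}\big(t^\gamma\|f\|^2\big)+\tfrac12t^\gamma\|f\|_V^2\le Ct^{\gamma-1}\|f\|^2\le C\big(t^\gamma\|f\|_V^2\big)^{1-1/\gamma}.
$$
By Young's inequality the right side is at most $\frac14t^\gamma\|f\|_V^2+C$. Integrating in time gives
$$
\int_0^Tt^\gamma\|f_k\|_V^2\,dt\le C. \tag{10}
$$

*Step 2: an interior bound, up to time zero.* Put $z=\rho^Nf$ and $y=\rho^{N-1}f$. Multiplication by $q=\rho^NM^{1/2}\in C^1(\overline B)$ is bounded on $V$ and symmetric on $H$, so it extends to $V^*$. Applying (P) to $qf$ gives
$$
\frac d{dt}\int_Bz^2=-2A_t(f,M\rho^{2N}f)=-\int_B\big(\nabla z+2(Nm-\rho v)y\big)\cdot\big(\nabla z-2Nmy\big).
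$$
The field $\rho v$ is bounded, and $|z|\le b|y|$. Using (9) with $\zeta=\rho$ and Young's inequality, we obtain
$$
\frac d{dt}\int_Bz^2+\tfrac12\|z\|_{H^1(B)}^2\le C\int_By^2\le\tfrac14\|z\|_{H^1(B)}^2+C .
$$
Also $0\le z(0)\le Ck^{1-N}\le C$. Therefore
$$
\int_0^T\|\rho^Nf_k\|_{H^1(B)}^2\,dt\le C. \tag{11}
$$

*Step 3: the limit.* For each $r<R$, the sequence $f_k$ is bounded in $L^2(0,T;H^1(B_r))$ by (11). Then $\partial_tf_k$ is bounded in $L^2(0,T;H^{-1}(B_r))$ by (2). For each $\tau>0$, the sequence $f_k$ is bounded in $L^2(\tau,T;V)$ by (10). A diagonal subsequence converges weakly in all these senses to a function $F$. Since (2) is linear, $F$ is a local solution.

Evaluation at $t=0$ is a bounded linear map from $H^1(0,T;H^{-1}(B_r))$ to $H^{-1}(B_r)$, and $f_k(0)=0$ on $B_r$ for large $k$. Hence $F(0)=0$.

We have $F(t)\in V$ for almost every $t$, so (5) gives (B1).

Finally, the functions that are probability densities at almost every time form a closed convex subset of $L^2(\tau,T;V)$. This subset is weakly closed, so $F\ge0$ and $\int_BF(t)=1$ for almost every $t$. ∎

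Adding multiples of $F$ to the solution in (i) shows that, under (B1) alone, every $f_0\in H$ has infinitely many solutions. Exactly one of them satisfies (B2), and it is the one that obeys (3).
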